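\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Chains of short segments and the modulus metric]{Chains of short segments \\ and \\ isometries of the modulus metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every isometry of the \emph{modulus metric} $\mu_D$ of a domain $D\subset\R^n$ is
conformal. This was conjectured by Ferrand, Martin and Vuorinen and proved by
Betsakos and Pouliasis for $n=2$, and by Pouliasis and Solynin and by Zhang in
higher dimensions. We give a short elementary proof for all $n\ge2$. Three
reflections in spheres show that, inside a small ball, $\mu_D$ orders pairs of
points almost as the Euclidean distance does. Cutting segments into short pieces
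then shows that an isometry is locally almost a similarity.
\end{abstract}

\maketitle

\section{Conformality and the modulus metric}

Let $D$ and $\Omega$ be domains in $\R^n$, $n\ge2$. A homeomorphism
$f:D\to\Omega$ is \emph{conformal} if it is of class $C^1$ and its derivative is
everywhere a positive multiple of an orthogonal matrix. We must allow reversal of
orientation, since reflections preserve the metric studied here. For $n=2$ such
mappings are holomorphic or antiholomorphic. For $n\ge3$ they are restrictions of
M\"obius transformations, by Liouville's theorem in the form given in \cite{H}.

We write $B(x,r)$ and $\overline B(x,r)$ for open and closed Euclidean balls. The
dilatation of $f$ at $a\in D$ is
\[
H_f(a)=\limsup_{\rho\to0}
\frac{\max_{|y-a|=\rho}|f(y)-f(a)|}{\min_{|y-a|=\rho}|f(y)-f(a)|}.
\]
A classical theorem of Gehring \cite[Theorem~16]{G} and Reshetnyak \cite{R1} (see
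also \cite[Chapter~II, Theorem~5.10]{R2}) says that \emph{a homeomorphism with
$H_f=1$ at every point is conformal}.

The \emph{modulus metric} of $D$ is
\begin{equation}\label{1.1}
\mu_D(x,y)=\inf_\gamma\,\operatorname{cap}(D,\gamma),
\end{equation}
where $\gamma$ runs over the Jordan arcs in $D$ from $x$ to $y$. Here
$\operatorname{cap}(D,\gamma)$ is the conformal capacity, or equivalently the
modulus of the family of curves joining $\gamma$ to $\partial D$
\cite[Proposition~II.10.2]{Ri}. Conformal mappings preserve $\mu_D$. In 1991,
J.~Ferrand, G.~Martin and M.~Vuorinen \cite{FMV} conjectured the converse and
verified it for a ball. D.~Betsakos and S.~Pouliasis \cite{BP} proved it in the
plane and obtained quasiconformality for $n\ge3$. The higher-dimensional case was
settled by S.~Pouliasis and A.~Yu.~Solynin \cite{PS} and by X.~Zhang \cite{Z}.
Our purpose is to give a simpler proof of the full result,
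\cite[Theorem~1]{PS}.

\begin{theorem}\label{T1}
Let $n\ge2$, and let $D,\Omega\subset\R^n$ be domains whose boundaries have
positive conformal capacity. Then every isometry $f$ of $(D,\mu_D)$ onto
$(\Omega,\mu_\Omega)$ is conformal.
\end{theorem}

The work closest to ours is \cite{PS}, and the idea of polarizing in spheres
contained in $D$ is taken from there. (We have not been able to consult the text
of \cite{Z}, so we compare methods with \cite{PS} only.) That proof shows that the
small $\mu_D$-spheres about a point form a continuous family of almost round
topological spheres, and then applies a theorem of Reshetnyak on such families.
This requires \emph{strict} monotonicity of $\mu_D$ along rays. Most of the work
goes into obtaining it, through $n$-harmonic potentials, existence of extremal
continua, strict monotonicity of capacity, absence of local extrema and cone
conditions.

We need none of these steps. Instead we extend the non-strict comparison to two
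pairs of points that need not have a point in common.

\begin{theorem}\label{T2}
Let $B(a,4\delta)\subset D$, $0<r\le\delta$ and $K=(1+4r/\delta)^3$. Then, for all
$x,y,x',y'\in B(a,r)$,
\[
K|x'-y'|\le|x-y|\quad\Longrightarrow\quad\mu_D(x',y')\le\mu_D(x,y).
\]
\end{theorem}

Thus, in a small ball, the condition $\mu_D(x,y)<t$ amounts to a condition
$|x-y|<s$, up to a factor close to $1$. This can be applied to every link of a
chain. It does not matter how $s$ depends on $t$, so we need no asymptotic formula
for $\mu_D$ either.

Section~2 fixes the class of test functions, and Section~3 proves
Theorem~\ref{T2}. In Section~4 we deduce that $H_f=1$, which proves
Theorem~\ref{T1}. We also show there that even the Gehring--Reshetnyak theorem can
be replaced by a few lines of calculus. Section~5 poses a related question.

\section{Test functions and the modulus metric}

The capacity in \eqref{1.1} is the infimum of $\int|\nabla u|^n\,dm$ over all
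Lipschitz functions $u\ge0$ on $\R^n$ that have compact support in $D$ and satisfy
$u\ge1$ on $\gamma$. (By truncation and mollification, $C^1$ functions give the
same value.) Call a Lipschitz function $u\ge0$ with compact support in $D$
\emph{admissible for $x,y$} if $u\ge1$ on some continuum containing $x$ and $y$.
For such $u$, distinct $x,y$ and any $\varepsilon>0$, the open set
$\{(1+\varepsilon)u>1\}$ contains an arc from $x$ to $y$. Hence
\begin{equation}\label{2.1}
\mu_D(x,y)=\inf\Big\{\int_{\R^n}|\nabla u|^n\,dm:\ u\text{ is admissible for }x,y\Big\}.
\end{equation}

Suppose that $\overline B(x,\delta)\subset D$ and $0<|x-y|<\delta$. Take $u=1$ on
$\overline B(x,|x-y|)$, $u=0$ outside $B(x,\delta)$, and $u(w)$ affine in
$\log|w-x|$ in between. This gives
\begin{equation}\label{2.2}
\mu_D(x,y)\le\omega_{n-1}\Big(\log\frac{\delta}{|x-y|}\Big)^{1-n},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere.

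When $\partial D$ has positive capacity, $\mu_D$ is a metric \cite[p.~103]{V}, as
the statement of Theorem~\ref{T1} presupposes. The hypothesis on the boundaries
will be used only through the inequality $\mu_D(x,y)>0$ for $x\ne y$.

\section{Polarization and comparison of pairs}

Let $\sigma(w)=c+R^2(w-c)/|w-c|^2$ be the inversion in the boundary of the ball
$B=B(c,R)$. The \emph{folding onto $\overline B$} is the continuous map
$\pi:\R^n\to\overline B$ that equals the identity on $\overline B$ and $\sigma$
outside $B$. The first lemma is a form of the polarization inequality of Wolontis
\cite{W} and Dubinin \cite{D}; see also \cite{BS}. We include the standard proof.

\begin{lemma}\label{L1}
If $\overline B\subset D$, then $\mu_D(\pi(x),\pi(y))\le\mu_D(x,y)$ for all
$x,y\in D$.
\end{lemma}

\begin{proof}
Let $u$ be admissible for $x,y$. The function $u^*=u\circ\sigma$, with $u^*(c)=0$,
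vanishes near $c$ and is therefore Lipschitz. It agrees with $u$ on $\partial B$.
Put
\[
v=\max(u,u^*)\ \text{ on }\overline B,\qquad v=\min(u,u^*)\ \text{ outside }B.
\]
Then $v\ge0$ is Lipschitz, its support lies in
$\overline B\cup\operatorname{supp}u\subset D$, and $v\circ\pi\ge u$. Since $\pi$
maps continua to continua, $v$ is admissible for $\pi(x),\pi(y)$. On
$B\setminus\{c\}$ we have $v\circ\sigma=\min(u,u^*)$. So at almost every point of
$B$, the gradients of $v$ and $v\circ\sigma$ are those of $u$ and $u^*$ in some
order. As $\sigma$ is conformal, a change of variables gives
\[
\int_{\R^n}|\nabla v|^n\,dm
=\int_B\big(|\nabla v|^n+|\nabla(v\circ\sigma)|^n\big)\,dm
=\int_B\big(|\nabla u|^n+|\nabla u^*|^n\big)\,dm
=\int_{\R^n}|\nabla u|^n\,dm .
\]
Now apply \eqref{2.1}.
\end{proof}

The next lemma compares two pairs with a common point. It is a variant of the
three spheres argument of \cite[Lemmas~11 and~12]{PS}, shortened by describing the
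sphere as a sphere of Apollonius.

\begin{lemma}\label{L2}
Let $\overline B(x,2\delta)\subset D$ and $y,z\in D\setminus\{x\}$. If
$\dfrac1{|x-z|}\ge\dfrac1{|x-y|}+\dfrac1\delta$, then $\mu_D(x,z)\le\mu_D(x,y)$.
\end{lemma}

\begin{proof}
Put $\kappa=|x-z|/|x-y|<1$. The set $\overline B=\{w:|w-z|\le\kappa|w-y|\}$ is a
closed ball containing $z$. Its boundary passes through $x$, and the inversion in
this boundary exchanges $y$ and $z$. For $w\in\overline B$,
\[
|w-x|\le\kappa|w-y|+|x-z|\le\kappa|w-x|+2|x-z|,
\]
so $|w-x|\le2|x-z|/(1-\kappa)\le2\delta$. Thus $\overline B\subset D$. The folding
onto $\overline B$ fixes $x$ and sends $y$ to $z$, and Lemma~\ref{L1} applies.
\end{proof}

In particular, we recover the following well-known fact.

\begin{corollary}\label{C1}
If $\partial D$ has positive capacity, then $\mu_D$ induces the Euclidean topology.
\end{corollary}

\begin{proof}
By \eqref{2.2}, $\mu_D(x,y)\to0$ as $y\to x$. Conversely, let
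$\overline B(x,2\delta)\subset D$ and $\varepsilon>0$, and fix $z$ with
$1/|x-z|=1/\varepsilon+1/\delta$. By Lemma~\ref{L2},
$\mu_D(x,y)\ge\mu_D(x,z)>0$ whenever $|x-y|\ge\varepsilon$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{T2}.}
We may assume that $x'\ne y'$. Put $k=1+4r/\delta$, so that $K=k^3$. For
$p\in B(a,r)$ and $q,q'\in D\setminus\{p\}$, Lemma~\ref{L2} gives
\begin{equation}\label{3.1}
k|p-q'|\le|p-q|\le4r\quad\Longrightarrow\quad\mu_D(p,q')\le\mu_D(p,q).
\end{equation}
Write $x'=x+\ell e$ with $|e|=1$ and $0\le\ell<2r$. We shall turn the pair $x,y$
to point away from $x'$, reflect it to $x'$, and turn it again.

\textbf{(1)} Let $b=|x-y|/k<2r$ and $y_1=x-be\in D$. By \eqref{3.1},
$\mu_D(x,y_1)\le\mu_D(x,y)$.

\textbf{(2)} Let $c=x'+\delta e$ and $R=\sqrt{\delta(\delta+\ell)}<\delta+r$. Then
$\overline B(c,R)\subset B(a,2\delta+2r)\subset D$. The points
$x=c-(\delta+\ell)e$ and $y_1=c-(\delta+\ell+b)e$ lie outside $B(c,R)$. So the
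folding onto $\overline B(c,R)$ sends them to
\[
c-\delta e=x'\qquad\text{and}\qquad
y_2=c-\frac{\delta(\delta+\ell)}{\delta+\ell+b}\,e=x'+\frac{b}{1+(\ell+b)/\delta}\,e .
\]
By Lemma~\ref{L1}, $\mu_D(x',y_2)\le\mu_D(x,y_1)$.

\textbf{(3)} Since $\ell+b<4r$, we have
$2r>|x'-y_2|\ge b/k=|x-y|/k^2\ge k|x'-y'|$. By \eqref{3.1},
$\mu_D(x',y')\le\mu_D(x',y_2)$.

Together, the three inequalities give $\mu_D(x',y')\le\mu_D(x,y)$.\hfill$\Box$

\section{Chains of short segments and conformality}

In this section $f:D\to\Omega$ is an isometry as in Theorem~\ref{T1}. By
Corollary~\ref{C1}, it is a homeomorphism. The subdivision of segments used below
is a familiar device in the study of mappings that preserve a single distance, a
subject going back to Beckman and Quarles \cite{BQ}.

\begin{lemma}\label{L3}
Let $B(a,4\delta)\subset D$, $B(f(a),4\delta)\subset\Omega$ and $0<r\le\delta$.
Put $U=B(a,r)$, $V=B(f(a),r)$ and $K=(1+4r/\delta)^3$. If $W\subset D$ and $W'$
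are convex sets with $f(W)\subset W'\subset V\cap f(U)$, then
\begin{equation}\label{4.1}
\frac{|f(x)-f(y)|}{|x-y|}\le K^2\,\frac{|f(z)-f(w)|}{|z-w|}
\qquad\text{for all }x\ne y,\ z\ne w\text{ in }W.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ let
\[
s=\sup\{|p-q|:\ p,q\in U,\ \mu_D(p,q)<t\}.
\]
By \eqref{2.2}, $s>0$. For $p,q\in U$ we have
\begin{equation}\label{4.2}
|p-q|<s/K\quad\Longrightarrow\quad\mu_D(p,q)<t\quad\Longrightarrow\quad|p-q|\le s.
\end{equation}
Indeed, if $K|p-q|<s$, then some pair in $U$ has $\mu_D$-distance less than $t$
and Euclidean distance greater than $K|p-q|$, and Theorem~\ref{T2} applies. The
second implication is the definition of $s$. For any distinct $p,q\in U$,
\eqref{4.2} shows that $s\le K|p-q|$ as soon as $t\le\mu_D(p,q)$. Hence $s\to0$ as
$t\to0$. Define $s'$ in the same way from $V$, $\mu_\Omega$ and the same $t$. It
has the same properties.

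Cut the segment $[x,y]\subset W\subset U$ into $\lfloor K|x-y|/s\rfloor+1$ equal
pieces. Each is shorter than $s/K$, so its endpoints have $\mu_D$-distance less
than $t$. Their images lie in $V$ and have $\mu_\Omega$-distance less than $t$, so
they are at most $s'$ apart. Summing gives the first of the inequalities
\[
|f(x)-f(y)|-s'\le K\,\frac{s'}{s}\,|x-y|,\qquad
|z-w|-s\le K\,\frac{s}{s'}\,|f(z)-f(w)| .
\]
The second is the same argument for $f^{-1}$ and the segment
$[f(z),f(w)]\subset W'\subset V\cap f(U)$. For small $t$ both left-hand sides are
positive. Multiply the two inequalities, so that $s'/s$ cancels, and let $t\to0$.
This gives \eqref{4.1}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{T1}.}
Fix $a\in D$, and take $\delta$ and $r$ as in Lemma~\ref{L3}. Since $f$ is a
homeomorphism, there are balls $W'$ about $f(a)$ and $W$ about $a$ to which the
lemma applies. Taking $x=z=a$ and $|y-a|=|w-a|$ in \eqref{4.1}, we obtain
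$H_f(a)\le(1+4r/\delta)^6$. Letting $r\to0$ gives $H_f(a)=1$. By the
Gehring--Reshetnyak theorem, $f$ is conformal.\hfill$\Box$

\medskip

\noindent\textbf{Remark 1.}
The possibility of a proof by polarization alone, without Reshetnyak's theorem, is
raised in \cite[Remark~5]{PS}. Lemma~\ref{L3} provides one: the last sentence
above can be replaced by the following argument, which ends with the classical
second difference test for smoothness.

Fix $a_0\in D$. Freezing either pair of points in \eqref{4.1} shows that $f$ is
$L$-bi-Lipschitz near $a_0$ for some $L\ge1$. Therefore, for all $a$ near $a_0$
and all small $h\in\R^n\setminus\{0\}$, Lemma~\ref{L3} applies with a fixed
$\delta$ and with
\[
W=\overline B(a,|h|),\qquad W'=\overline B(f(a),L|h|),\qquad r=2L^2|h| .
\]
Here $K=1+O(|h|)$. Put $\xi=f(a+h)-f(a)$ and $\eta=f(a)-f(a-h)$. By \eqref{4.1},
both $|\xi|$ and $|\eta|$ are at most $K^2|\xi+\eta|/2$. The parallelogram law
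gives, uniformly in $a$,
\[
|f(a+h)-2f(a)+f(a-h)|^2=2|\xi|^2+2|\eta|^2-|\xi+\eta|^2
\le(K^4-1)|\xi+\eta|^2=O(|h|^3).
\]
So, for each unit vector $e$, the quotients $g_\tau(a)=(f(a+\tau e)-f(a))/\tau$
satisfy $g_{2\tau}-g_\tau=O(\tau^{1/2})$ uniformly near $a_0$. Hence $g_{2^{-j}}$
converges uniformly there. The limit is continuous and equals the distributional
derivative $\partial_ef$, so $f$ is of class $C^1$. Its derivative is invertible
because $f$ is locally bi-Lipschitz, and it is a multiple of an orthogonal matrix
because $H_f=1$. Thus $f$ is conformal.

\section{A question for further research}

Section~4 uses only three properties of $\mu_D$: it is positive off the diagonal,
it defines the Euclidean topology, and it satisfies Theorem~\ref{T2}. The argument
therefore applies to any other metric with these properties. A natural candidate
is the metric $\lambda_D^{1/(1-n)}$, where $\lambda_D(x,y)$ is the infimum of the
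moduli of the families of curves in $D$ that connect an arc from $x$ to
$\partial D$ with an arc from $y$ to $\partial D$. Its isometries were also
conjectured in \cite{FMV} to be conformal, and they are quasiconformal by
\cite{KVZ}. The proof of Lemma~\ref{L1} does not carry over, because the test
functions for $\lambda_D$ cannot be extended by zero.

\smallskip

\noindent\textbf{Problem 1.} Does $\lambda_D^{1/(1-n)}$ satisfy
Theorem~\ref{T2}, with some constant $K$ that tends to $1$ as $r\to0$?

\end{document}
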